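\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\vp}{\varphi}
\newcommand{\pa}{\partial}
\newcommand{\rd}{\mathrm d}
\DeclareMathOperator{\supp}{supp}
\begin{document}

\begin{center}
{\bf\Large Nonlinear generalized functions without growth conditions:\\[2mm]
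positivity and solvability}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\small
{\sc Abstract.}
We construct a diffeomorphism invariant sheaf $\cG^+$ of partially ordered
differential algebras which contains the distributions and has the smooth
functions as a subalgebra. It is a quotient of the whole basic space of the
full Colombeau algebras, with no moderateness condition. A distribution is
positive if and only if its image in $\cG^+$ is, and arbitrary smooth
functions operate on $\cG^+$. We show that no embedding of this kind can
preserve positive semidefiniteness of $2\times2$ matrices. On $\R^n$, a linear
differential system with smooth coefficients is surjective on $\cG^+$ if and
only if it is surjective on formal power series at every point, and every
smooth nonlinear evolution system has a global solution for arbitrary
distributional Cauchy data. These solutions are not unique.

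2020 {\it Mathematics Subject Classification}. Primary 46F30;
Secondary 06F25, 35A01.

{\it Key words and phrases}. Multiplication of distributions, Colombeau
algebras, diffeomorphism invariance, positivity, Lewy's equation.
}

\section{Introduction}

By Schwartz's theorem \cite{Sch}, an associative differential algebra
containing the distributions cannot reproduce the product of continuous
functions. Colombeau \cite{Col} showed that it can reproduce the product of
smooth functions. The papers \cite{Jel,I,II} led to an algebra $\cG^d$ of this
kind on which diffeomorphisms act; see \cite{GKSV} for manifolds. These
constructions start from a basic space of functions of a test function and a
point, select the moderate ones by a growth condition, and factor out the
negligible ones. Grosser \cite{II} classified the algebras obtained by varying
the test objects in this scheme. Here we keep the basic space and give up the
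growth condition.

The scheme has three well-known limitations. Only slowly increasing
nonlinearities can be applied to its elements. The embedding destroys
positivity, because a mollifier with vanishing second moments changes sign: the
image of $\delta$ is not nonnegative and $1+\delta$ is not invertible (see
\cite{OPS} for positivity in Colombeau algebras). Finally, it provides no
general existence theorem for differential equations.

Each limitation has been removed before, at some cost. Egorov's algebra
\cite{Eg} admits all smooth nonlinearities and positive mollifiers, but loses
the product of smooth functions. Vernaeve \cite{V1} restored that product on
convex sets, by an embedding which does not preserve supports. Todorov
\cite{T2} keeps supports, but only the product of polynomials. Nigsch
\cite{N2} eliminated the asymptotic parameter from the invariant theory while
retaining polynomial bounds. General existence theorems were proved by
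Colombeau, Heibig and Oberguggenberger \cite{CHO} for regularized derivatives,
and by Rosinger \cite{R1,R2} and Todorov \cite{T1} in other algebras; see
\cite{V2} for embeddings into algebras of Rosinger's type. We know of no
earlier embedding of the distributions which preserves both the order and the
product of smooth functions.

We show that all three limitations can be removed in a single algebra, without
giving up locality, derivatives, the product of smooth functions or
diffeomorphism invariance. Section \ref{flat} recalls the basic space and
introduces the distributions which are flat along an open set. Section
\ref{alg} contains the construction of $\cG^+$ and the main result, Theorem
\ref{main}. In section \ref{limits} we determine two limits to order
preservation: it cannot extend to matrices, and it is incompatible with a
faithful integral. In section \ref{pde} we characterize the linear systems
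which are surjective on $\cG^+(\R^n)$, Lewy's operator being one of them, and
prove a global existence theorem for nonlinear Cauchy problems. Section
\ref{concl} states what is lost in comparison with $\cG^d$.

All functions and distributions are real; complex ones are treated as pairs.
Manifolds are Hausdorff, second countable and of dimension $n\ge1$. A map
between locally convex spaces is called smooth if it takes smooth curves to
smooth curves. From \cite{KM} we use the chain rule, the exponential law, the
smoothness of bounded multilinear maps, the continuity of smooth maps on
Fr\'echet spaces, and the existence of smooth partitions of unity on nuclear
Fr\'echet spaces (\cite{KM}, 16.10).

\section{The basic space; flatness along an open set}\label{flat}

Let $\cD(M)$ be the space of compactly supported smooth densities on a manifold
$M$, and $\cD'(M)$ its dual. In a chart, densities are identified with
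functions. We use the basic space of \cite{I} in the form given in \cite{N1}:
\[
\cE(M):=C^\infty(\cD(M)\times M),\qquad
(\iota u)(\vp,x):=\la u,\vp\ra,\qquad(\sigma f)(\vp,x):=f(x)
\]
for $u\in\cD'(M)$ and $f\in C^\infty(M)$. An element of $\cE(M)$ is restricted
to an open set $U$ by restricting it to $\cD(U)\times U$. A diffeomorphism
$\mu$ and a vector field $X$ act by
\[
(\hat\mu R)(\vp,x):=R(\mu_*\vp,\mu x),\qquad
(\hat L_XR)(\vp,x):=\rd R(\vp,x)\big(-L_X\vp,\,X(x)\big).
\]
The operator $\hat L_X$ is a derivation and obeys the chain rule. Both $\iota$
and $\sigma$ intertwine $\hat\mu$ and $\hat L_X$ with the usual actions. On
open subsets of $\R^n$ we write $D_j:=\hat L_{\pa_j}$.

For $\theta\in\cD(\R^n)$, $z\in\R^n$ and $r>0$ set
$\theta_{z,r}(y):=r^{-n}\theta((y-z)/r)$. The following notion is a uniform
version of vanishing to infinite order in the sense of \L ojasiewicz's point
values \cite{Loj}.

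\begin{definition}
Let $O\subseteq U\subseteq\R^n$ be open sets. A distribution $w\in\cD'(U)$ is
\emph{flat along $O$} if for every compact $K\subset U$, every bounded
$B\subset\cD(\R^n)$ and every $k\in\N$,
\[
\sup_{z\in K\cap O,\ \theta\in B}|\la w,\theta_{z,r}\ra|=O(r^k)
\qquad(r\to0).
\]
We write $\cF(O)$ for the space of these distributions and put
$\cT(O):=C^\infty(U)+\cF(O)$.
\end{definition}

The set $K$ may meet the boundary of $O$. For instance, $\delta$ is not flat
along $\R\setminus\{0\}$.

\begin{lemma}\label{lflat}
\begin{enumerate}
\item[\rm(i)] $\cF(O)$ and $\cT(O)$ are stable under vector fields and
increase when $O$ is shrunk. They are compatible with restriction to open
subsets of $U$ and with diffeomorphisms.
\item[\rm(ii)] Every $s\in\cT(O)$ is smooth on $O$. If it vanishes on $O$,
then $s\in\cF(O)$.
\item[\rm(iii)] If $0\le p\le w$ and $w\in\cF(O)$, then $p\in\cF(O)$.
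\item[\rm(iv)] If $s\in\cT(O)$, $\int\theta=1$ and $K\subset U$ is compact,
then $\la s,\theta_{x,r}\ra-s(x)=O(r)$, uniformly for $x\in K\cap O$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) We have $\pa_j\theta_{z,r}=r^{-1}(\pa_j\theta)_{z,r}$, and
$f\theta_{z,r}=\tilde\theta_{z,r}$ with $\tilde\theta=f(z+r\,\cdot)\theta$.
For a diffeomorphism $\mu$ we have $\mu_*\theta_{z,r}=\tilde\theta_{\mu z,r}$
with
\[
\tilde\theta(\xi)=\theta\Big(\frac{\mu^{-1}(\mu z+r\xi)-z}{r}\Big)\,
|\det D\mu^{-1}(\mu z+r\xi)|.
\]
In both cases $\tilde\theta$ stays in a bounded set for $z\in K$,
$\theta\in B$ and small $r$. The remaining assertions are immediate.

(ii), (iv) Write $s=f+w$ with $f$ smooth and $w$ flat along $O$. The
regularizations of $w$ tend to $0$ locally uniformly on $O$. Hence $w=0$ and
$s=f$ on $O$, and (iv) follows. If $f=0$ on $O$, then all derivatives of $f$
vanish on $O$, and $f\in\cF(O)$ by Taylor's formula.

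(iii) Choose $\theta^+\in\cD(\R^n)$ with $|\theta|\le\theta^+$ for all
$\theta\in B$. Then
$|\la p,\theta_{z,r}\ra|\le\la p,\theta^+_{z,r}\ra\le\la w,\theta^+_{z,r}\ra$.
\end{proof}

By (i), the spaces $\cF(O)$ and $\cT(O)$ are defined whenever $U$ is a chart
domain in a manifold, and they do not depend on the chart.

\section{The ordered algebra $\cG^+$}\label{alg}

\subsection{Definition and main theorem}

A nonnegative test function cannot reproduce the values of $1$ and
$y\mapsto|y-x|^2$ at $x$. We therefore do not ask $\vp$ to be nonnegative. We
only ask it to act nonnegatively on finitely many positive distributions at a
time.

\begin{definition}
A \emph{test system} $c$ on a chart domain $U$ consists of
\begin{itemize}
\item finitely many pairs $(O_i,S_i)$, where the $O_i$ are open sets with dense
union in $U$ and $S_i$ is a finite-dimensional subspace of $\cT(O_i)$;
\item a finite set $\cP$ of positive distributions on $U$.
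\end{itemize}
We set $Y(c):=\bigcup_iY_i(c)$, where
\[
Y_i(c):=\{(\vp,x)\in\cD(U)\times O_i\mid
\la s,\vp\ra=s(x)\ (s\in S_i),\ \ \la p,\vp\ra\ge0\ (p\in\cP)\}.
\]
A test system $c'$ \emph{refines} $c$ if $Y(c')\subseteq Y(c)$.
\end{definition}

Two test systems on $U$ have a common refinement, given by the pairs
$(O_i\cap O'_j,S_i+S'_j)$ and the set $\cP\cup\cP'$. Restricting a test system
to an open subset of $U$ gives a test system with a smaller set $Y$.

\begin{definition}
An element $R\in\cE(M)$ is \emph{nonnegative} (resp.\ \emph{negligible}) if
every point of $M$ lies in a chart domain carrying a test system $c$ such that
$R\ge0$ (resp.\ $R=0$) on $Y(c)$. With $\cN(M)$ denoting the space of
negligible elements, we put
\[
\cG^+(M):=\cE(M)/\cN(M).
\]
\end{definition}

\begin{theorem}\label{main}
For every manifold $M$ the following hold.
\begin{enumerate}
\item[\rm(i)] $\cG^+$ is a fine sheaf of commutative, associative, unital
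algebras without nonzero nilpotent elements. The maps $\hat\mu$ induce
isomorphisms, functorially in $\mu$, and the operators $\hat L_X$ induce
derivations.
\item[\rm(ii)] $\iota:\cD'\to\cG^+$ is an injective morphism of sheaves of
vector spaces which commutes with all diffeomorphisms and all Lie derivatives.
On smooth functions it agrees with $\sigma$, and hence is multiplicative.
\item[\rm(iii)] For every $\Phi\in C^\infty(M\times\R^k)$ and
$a\in\cG^+(M)^k$, composition of representatives defines an element
$\Phi(x,a)\in\cG^+(M)$. The chain rule holds.
\item[\rm(iv)] The nonnegative classes define a local, diffeomorphism invariant
partial order. Sums and products of nonnegative elements are nonnegative, and
$\Phi(x,a)\ge0$ whenever $\Phi\ge0$. For every $u\in\cD'(M)$,
\[
\iota u\ge0\ \text{ in }\cG^+(M)\quad\Longleftrightarrow\quad
u\ge0\ \text{ in }\cD'(M).
\]
\end{enumerate}
\end{theorem}

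Two points require work. The ideal $\cN$ has to be stable under
differentiation, although it is defined by inequalities which differentiation
does not respect. Also, the sets $Y(c)$ have to be large enough to detect every
distribution. We prepare both points in three lemmas.

\subsection{Three lemmas on test systems}

We shall use repeatedly that, for a finite-dimensional subspace $V$ of
$\cD'(U)$, every linear form on $V$ is of the form $\la\,\cdot\,,\vp\ra$ with
$\vp\in\cD(U)$.

If $p\in\cP\cap S_i$, then $p(x)\ge0$ on $O_i$, so the inequality for $p$ in
the definition of $Y_i(c)$ follows from the equations. We call $c$
\emph{regular} if the other inequalities can be satisfied strictly: for all $i$
and all $x\in O_i$ there is $\vp\in\cD(U)$ with
\begin{equation}\label{strict}
\la s,\vp\ra=s(x)\quad(s\in S_i),\qquad
\la p,\vp\ra>0\quad(p\in\cP\setminus S_i).
\end{equation}

\begin{lemma}\label{lreg}
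Every test system has a regular refinement.
\end{lemma}

\begin{proof}
We show that each pair $(O,S)$ can be replaced by finitely many pairs
$(O',S')$ satisfying \eqref{strict}, with $S'\supseteq S$ and with the sets
$O'\subseteq O$ having dense union in $O$. Let
$\cP\setminus S=\{p_1,\dots,p_m\}$. We use induction on $m$, the case $m=0$
being clear.

The polyhedral cone
\[
\Gamma:=\Big\{\gamma\in[0,\infty)^m\ \Big|\ \sum_j\gamma_jp_j\in S\Big\}
\]
is generated by finitely many nonzero vectors $\gamma^1,\dots,\gamma^l$, with
$l=0$ if $\Gamma=\{0\}$. Put $s^k:=\sum_j\gamma^k_jp_j\in S$. This is a
positive distribution, smooth on $O$. Set
\[
O^0:=\{x\in O\mid s^k(x)>0\text{ for all }k\},\qquad
O^k:=\operatorname{int}\{x\in O\mid s^k(x)=0\}.
\]
The boundary of a closed set is nowhere dense, so $O^0\cup\dots\cup O^l$ is
dense in $O$.

Let $k\ge1$ and choose $j$ with $\gamma^k_j>0$. By Lemma \ref{lflat}\,(ii),
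$s^k$ is flat along $O^k$. Since $0\le\gamma^k_jp_j\le s^k$, so is $p_j$, by
Lemma \ref{lflat}\,(iii). Thus $S+\R p_j\subseteq\cT(O^k)$, and the induction
hypothesis applies to $(O^k,S+\R p_j)$.

It remains to verify \eqref{strict} for $(O^0,S)$. Let $x\in O^0$ and consider
the nonempty affine subspace
\[
A:=\{(\la p_j,\vp\ra)_{j}\mid\vp\in\cD(U),\ \la s,\vp\ra=s(x)\ (s\in S)\}
\subseteq\R^m.
\]
Suppose that $A$ misses $(0,\infty)^m$. Separating the two sets, we find a
nonzero $\gamma\in[0,\infty)^m$ with $\gamma\cdot a\le0$ on $A$. Being bounded
above on an affine space, $\gamma\cdot a$ is constant on $A$. Hence
$q:=\sum_j\gamma_jp_j$ annihilates every test function annihilated by $S$. It
follows that $q\in S$, that $\gamma\in\Gamma\setminus\{0\}$, and that the
constant equals $q(x)$. But $q(x)$ is a nontrivial nonnegative combination of
the positive numbers $s^k(x)$, a contradiction.
\end{proof}

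\begin{lemma}\label{lder}
Let $R\in\cE(U)$ vanish on $Y(c)$ and let $X$ be a vector field on $U$. Then
$\hat L_XR$ vanishes on $Y(c')$ for some test system $c'$ on $U$.
\end{lemma}

\begin{proof}
By Lemma \ref{lreg} we may assume that $c$ is regular. Let $c'$ consist of the
pairs $(O_i,S_i+XS_i)$ and the same set $\cP$. It is a test system by Lemma
\ref{lflat}\,(i). Fix $i$, a basis $(s_k)$ of $S_i$ and test functions $\psi_k$
with $\la s_j,\psi_k\ra=\delta_{jk}$. On $\cD(U)\times O_i$ define
\[
\pi(\vp,x):=\vp+\sum_k\big(s_k(x)-\la s_k,\vp\ra\big)\psi_k,\qquad
\tilde R(\vp,x):=R(\pi(\vp,x),x).
\]
Then $\la s,\pi(\vp,x)\ra=s(x)$ for all $s\in S_i$. Therefore $\tilde R$, and
with it $\rd\tilde R$, vanishes on the open set
\[
W:=\{(\vp,x)\mid\la p,\pi(\vp,x)\ra>0\text{ for all }p\in\cP\setminus S_i\}.
\]

Now let $(\vp,x)\in Y_i(c')$ and choose $\vp_0$ satisfying \eqref{strict} at
$x$. The map $\pi(\cdot,x)$ is affine and fixes $\vp$ and $\vp_0$. Hence
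$(\vp+t(\vp_0-\vp),x)\in W$ for $0<t\le1$. Letting $t\to0$ gives
$\rd\tilde R(\vp,x)=0$.

Put $v:=(-L_X\vp,X(x))$. The derivative of $s_k(x)-\la s_k,\vp\ra$ in the
direction $v$ is $(Xs_k)(x)-\la Xs_k,\vp\ra$, which is zero by the definition
of $c'$. Thus $\rd\pi(\vp,x)(v)=-L_X\vp$, and
\[
(\hat L_XR)(\vp,x)=\rd\tilde R(\vp,x)(v)=0.\qedhere
\]
\end{proof}

Lemma \ref{lder} plays the role of Theorem 13.1 of \cite{II}: negligibility can
be tested without looking at derivatives.

Let $\overline Y(c)$ be the set of limits of those sequences in $Y(c)$ which
converge in $\cD(U)\times U$. The test functions of such a sequence have a
common compact support, so they lie in a Fr\'echet subspace of $\cD(U)$.
Consequently, an element of $\cE(U)$ which is nonnegative or zero on $Y(c)$ has
the same property on $\overline Y(c)$.

The next lemma rests on Hoffman's bound \cite{Hof}: \emph{for every real matrix
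$A$ there is a constant $C$ such that, whenever the system $Ay\le b$ is
consistent, it has a solution with $|y|\le C\max_j\max(0,-b_j)$.}

\begin{lemma}\label{lapp}
Let $c$ be a test system on an open set $U\subseteq\R^n$, let $K\subset U$ be
compact, and let $\theta\in\cD(\R^n)$ be nonnegative with $\int\theta=1$. There
are a finite-dimensional subspace $B\subset\cD(U)$, with a norm $|\cdot|$, and
constants $C,r_0>0$ with the following property. For all $z\in K$ and $0<r<r_0$
there is $\beta\in B$ such that
\[
|\beta|\le Cr,\qquad(\theta_{z,r}+\beta,z)\in\overline Y(c).
\]
\end{lemma}

\begin{proof}
Assume that $c$ is regular, and let $K'\subset U$ be a compact neighbourhood of
$K$. Let $V$ be spanned by $\cP$ and all the $S_i$. Choose $B$ such that the
pairing identifies $B$ with the dual of $V$. For $x\in K'\cap O_i$ and small
$r$, the condition $(\theta_{x,r}+\beta,x)\in Y_i(c)$ on $\beta\in B$ reads
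\[
\la s,\beta\ra=s(x)-\la s,\theta_{x,r}\ra,\qquad
\la p,\beta\ra\ge-\la p,\theta_{x,r}\ra,
\]
where $s$ runs through a basis of $S_i$ and $p$ through $\cP$. This is a finite
linear system whose matrix depends only on $i$. It is consistent because $c$ is
regular. The vector $\beta=0$ satisfies the inequalities, since $\theta\ge0$.
It violates the equations by $O(r)$, uniformly in $x$, by Lemma
\ref{lflat}\,(iv). Hoffman's bound gives a solution with $|\beta|\le Cr$.

Given $z\in K$, let $x\to z$ within the dense set $\bigcup_iO_i$ and pass to a
subsequence along which $\beta$ converges.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

By passing to common refinements, we see that any finite number of conditions
of the form ``$R$ is nonnegative'' or ``$R$ is negligible'' can be tested
locally on a single set $Y(c)$. Hence $\cN(M)$ is an ideal, the quotient has no
nonzero nilpotents, and $\Phi(x,a)$ does not depend on the representatives of
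$a$. For the same reason, $R$ is negligible if $R$ and $-R$ are nonnegative,
and the nonnegative elements have the closure properties in (iv).

Diffeomorphisms map test systems to test systems by Lemma \ref{lflat}\,(i), so
they preserve $\cN$ and the order. By Lemma \ref{lder}, $\cN$ is stable under
$\hat L_X$. The chain rule and the intertwining properties of $\iota$ are
inherited from $\cE$.

Negligibility and nonnegativity are local by definition. To glue sections, let
$(U_a)$ be an open cover of $M$ and let $R_a\in\cE(U_a)$ agree modulo $\cN$ on
the overlaps. Choose a locally finite partition of unity $(\chi_j)$ with
compact supports $\supp\chi_j\subset U_{a(j)}$, and functions
$\kappa_j\in C_c^\infty(U_{a(j)})$ equal to $1$ near $\supp\chi_j$. Put
\[
R(\vp,x):=\sum_j\chi_j(x)\,R_{a(j)}(\kappa_j\vp,x).
\]
Every point of $U_b$ has a neighbourhood $U\subseteq U_b$ on which, for each
$j$, either $\chi_j=0$ or $\kappa_j=1$. On $\cD(U)\times U$ we then have
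$R-R_b=\sum_j\chi_j(R_{a(j)}-R_b)$, which is negligible. Thus $\cG^+$ is a
sheaf. It is fine because it is a module over $C^\infty$.

If $f$ is smooth, then $\iota f-\sigma f$ vanishes on $Y(c)$ for the test
system with the single pair $(U,\R f)$. If $u\ge0$, then $\iota u\ge0$ on
$Y(c)$ as soon as $u|_U\in\cP$.

Conversely, suppose that $\iota u\ge0$ on $Y(c)$, where $c$ is a test system on
a chart domain $U$. With the notation of Lemma \ref{lapp},
\[
\la u,\theta_{z,r}\ra\ \ge\ -\la u,\beta\ra\ \ge\ -C'r
\qquad(z\in K,\ 0<r<r_0),
\]
because $u$ is a linear form on the finite-dimensional space $B$. As $r\to0$,
the left-hand side, regarded as a function of $z$, converges to $u$ in the
sense of distributions on the interior of $K$. Hence $u\ge0$ on $U$. This
proves the equivalence in (iv). Applying it to $u$ and $-u$ shows that $\iota$
is injective.\qed

\subsection{Nonlinear operations on nonsmooth functions}

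Properties (iii) and (iv) can be combined. If $u\ge\eta$ for some constant
$\eta>0$, then $\iota u$ has an inverse, a square root and a logarithm in
$\cG^+$. Indeed, it suffices to apply smooth functions on $\R$ which agree with
$1/t$, $\sqrt t$ and $\log t$ on $[\eta,\infty)$. This covers $u=1+\delta$. For
Heaviside's function $H$ we have $0\le\iota H\le1$ exactly.

The order also ties the operations of $\cG^+$ to the classical ones.

\begin{proposition}\label{coh}
Let $\Sigma\subset\R^k$ be a compact cube, and let $\Phi\in C^\infty(\R^k)$
satisfy $|\Phi(s)-\Phi(t)|\le\lambda\sum_j|s_j-t_j|$ on $\Sigma$. Let
$g:M\to\Sigma$ be measurable and $f:M\to\Sigma$ smooth, and put
$h:=\sum_j|g_j-f_j|$. Then
\[
-2\lambda\,\iota h\ \le\ \Phi(\iota g)-\iota(\Phi\circ g)\ \le\
2\lambda\,\iota h.
\]
\end{proposition}

\begin{proof}
On a chart domain take the single pair $(U,S)$, where $S$ is spanned by $1$,
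the $f_j$ and $\Phi\circ f$. Choose $\cP$ such that on $Y(c)$
\[
\la g,\vp\ra\in\Sigma,\qquad
|\la g_j-f_j,\vp\ra|\le\la|g_j-f_j|,\vp\ra,\qquad
|\la\Phi\circ g-\Phi\circ f,\vp\ra|\le\lambda\la h,\vp\ra.
\]
This requires only finitely many positive distributions. On $Y(c)$, both
$\Phi(\la g,\vp\ra)$ and $\la\Phi\circ g,\vp\ra$ differ from $\Phi(f(x))$ by at
most $\lambda\la h,\vp\ra$.
\end{proof}

By the choice of $f$, the function $h$ can be made arbitrarily small in
$L^1_{\rm loc}$, and uniformly small if $g$ is continuous. In particular, for
continuous $g_1,g_2$ and every real $\eta>0$,
\[
-\eta\ \le\ \iota(g_1)\,\iota(g_2)-\iota(g_1g_2)\ \le\ \eta.
\]
So the identity excluded by Schwartz's theorem holds up to an infinitesimal.

\section{Two limits to order preservation}\label{limits}

By Theorem \ref{main}, $\iota$ preserves every finite system of linear
inequalities with constant coefficients. We now show that the simplest
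non-polyhedral condition cannot be preserved by any embedding, and that
preserving positivity already has a price.

\begin{theorem}\label{nogo}
Let $I=(-1,1)$. Let $A$ be a commutative, associative, unital real algebra with
a derivation $D$, partially ordered as a vector space. Let
$\iota:\cD'(I)\to A$ be linear and injective, with $\iota(u')=D\iota u$,
$\iota1=1$ and $\iota(x^2)=\xi^2$, where $\xi:=\iota x$.
\begin{enumerate}
\item[\rm(i)] There is a continuous positive semidefinite $2\times2$ matrix
function $m$ on $I$ such that $(\xi,-1)\,\iota(m)\,(\xi,-1)^T$ is not
nonnegative.
\item[\rm(ii)] Assume in addition that $A$ consists of the sections of a sheaf
of algebras on $I$ and that $\iota$ comes from a sheaf morphism. Assume that
$A$ has no nonzero nilpotents, that squares and products of nonnegative
elements are nonnegative, and that $\iota\delta\ge0$. Then some $a\in A$ with
support in $\{0\}$ satisfies $Da\ge0$ and $Da\ne0$.
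\end{enumerate}
\end{theorem}

\begin{proof}
Put $Q(u):=\xi^2\iota(u)-2\xi\,\iota(xu)+\iota(x^2u)$. Then $Q(1)=0$ and
$Q(\delta)=\xi^2\iota\delta$. Since $D\xi=1$, Leibniz' rule gives
$DQ(u)=Q(u')$.

(i) Suppose the contrary. Taking
$m=g\left(\begin{smallmatrix}1&x\\x&x^2\end{smallmatrix}\right)$, we get
$Q(g)\ge0$ for every continuous $g\ge0$. If $g$ is continuous and $|g|\le1$, we
apply this to $1\pm g$ and obtain $Q(g)=0$. Hence $Q$ also vanishes on all
derivatives of $g$. The choice $g=\max(x,0)$ gives $\xi^2\iota\delta=0$. The
choice $g=x\log|x|$ gives $Q(\operatorname{Pf}x^{-2})=0$, that is,
\[
\xi\big(2\,\iota(\operatorname{vp}x^{-1})
-\xi\,\iota(\operatorname{Pf}x^{-2})\big)=1.
\]
So $\xi$ is invertible and $\iota\delta=0$, a contradiction.

(ii) Let $a:=Q(H)$. It agrees with $Q(0)$ on $(-1,0)$ and with $Q(1)$ on
$(0,1)$, so its support lies in $\{0\}$. Moreover $Da=\xi^2\iota\delta\ge0$.
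Suppose that $Da=0$. Then $(\xi\,\iota\delta)^2=0$, so $\xi\,\iota\delta=0$.
Differentiating this and multiplying by $\iota\delta$ yields
$(\iota\delta)^2=0$, whence $\iota\delta=0$, a contradiction.
\end{proof}

The argument for (i) is modelled on the multiplicative domain of a
$2$-positive map \cite{Choi}. Part (ii) shows that an algebra as in Theorem
\ref{main} cannot carry an integral on compactly supported elements which
vanishes on derivatives and is strictly positive on nonzero nonnegative
elements.

\section{Differential equations in $\cG^+(\R^n)$}\label{pde}

\subsection{Reduction to finite sets}

For $R\in\cE(\R^n)$ and $\psi\in\cD(\R^n)$ put
$R^C(\psi,x):=R(\psi(\cdot-x),x)$. This is the C-formalism of \cite{I}, in
which
\[
(D_jR)^C=\pa_{x_j}R^C.
\]
Let $\cH$ be the nuclear Fr\'echet space of test functions supported in
$[-1,1]^n$, and $\cH_0$ the subspace of those supported in
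$[-\frac12,\frac12]^n$. Fix $\kappa\in\cH$ equal to $1$ on the smaller cube.
Every $w\in C^\infty(\cH\times\R^n)$ defines an element of $\cE(\R^n)$ by
\[
w^J(\vp,x):=w(\kappa\,\vp(\cdot+x),x),
\]
and $(w^J)^C=w$ on $\cH_0\times\R^n$. Finally, for $\psi\in\cH$ set
\[
\tau_j(\psi,s):=\int\cos(2sy_j+y_j^2)\,\psi(y)\,dy-1,\qquad
Z(\psi):=\{x\in\R^n\mid\tau_j(\psi,x_j)=0\text{ for all }j\}.
\]

\begin{lemma}\label{lchirp}
If $R^C(\psi,x)=0$ whenever $\psi\in\cH_0$ and $x\in Z(\psi)$, then $R$ is
negligible.
\end{lemma}

\begin{proof}
Let $U$ be an open cube of side $\frac12$. Let $c$ consist of the single pair
$(U,S)$, where $S$ is spanned by the functions $\cos(y_j^2)$ and $\sin(y_j^2)$.
If $(\vp,x)\in Y(c)$, then $\psi:=\vp(\cdot+x)\in\cH_0$ and
\[
\int e^{i(x_j+y_j)^2}\psi(y)\,dy=e^{ix_j^2}.
\]
Dividing by the right-hand side and taking real parts gives $x\in Z(\psi)$.
Hence $R(\vp,x)=R^C(\psi,x)=0$.
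\end{proof}

The sets $Z(\psi)$ turn out to be finite. An equation therefore has to be
solved only at finitely many points for each $\psi$. The solution must,
however, depend smoothly on $\psi$, while these points collide, appear and
disappear. We handle this by Mather's division theorem (\cite{Mat}; see also
\cite{Hor}, section 7.5), in the following form.

\emph{For $b$ in a bounded open subset of $\R^d$ let
$q_b(s)=s^d+\sum_{\nu<d}b_\nu s^\nu$. There are tempered distributions
$\rho_0(b),\dots,\rho_{d-1}(b)$ on $\R$, depending smoothly on $b$, such that
for every Schwartz function $g$ the function
$g(s)-\sum_\nu\la\rho_\nu(b),g\ra s^\nu$ is divisible by $q_b$ in
$C^\infty(\R)$.}

(The version for small $b$ gives this one after a dilation of $s$.) For
$\Lambda\subseteq\{1,\dots,n\}$ write
\[
Z_\Lambda(\psi):=\{x\in\R^\Lambda\mid\tau_j(\psi,x_j)=0\ (j\in\Lambda)\}.
\]

\begin{lemma}\label{lint}
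Every $\psi_0\in\cH$ has a neighbourhood $\cH'$ with the following properties.
\begin{enumerate}
\item[\rm(i)] The sets $Z_\Lambda(\psi)$, $\psi\in\cH'$, are finite and
uniformly bounded. They lie in any given neighbourhood of $Z_\Lambda(\psi_0)$
if $\psi$ is close enough to $\psi_0$.
\item[\rm(ii)] There are finitely many smooth maps
$\ell_\nu:\cH'\to C^\infty(\R^\Lambda)'$, indexed by multi-indices, such that
for all $g\in C^\infty(\R^\Lambda)$ the polynomial
\[
T_\psi g:=\sum_\nu\la\ell_\nu(\psi),g\ra\,x^\nu
\]
agrees with $g$ on $Z_\Lambda(\psi)$.
\item[\rm(iii)] $T_{\psi_0}$ is a projection onto the span $\Pi$ of these
monomials $x^\nu$, and $T_{\psi_0}g$ depends only on the Taylor series of $g$
at the points of $Z_\Lambda(\psi_0)$.
\end{enumerate}
\end{lemma}

\begin{proof}
First let $\Lambda=\{j\}$. Integration by parts gives
$|\tau_j(\psi,s)+1|\le C\|\psi\|_{C^1}/|s|$ for real $s\ne0$. So for $\psi$
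near $\psi_0$ the real zeros of $\tau_j(\psi,\cdot)$ lie in a fixed interval
$[-L,L]$. They are finite in number, because $\tau_j(\psi,\cdot)$ is entire and
not identically zero.

Around the real zeros of $\tau_j(\psi_0,\cdot)$ choose small disjoint closed
discs which contain no further zeros. For $\psi$ near $\psi_0$, all real zeros
of $\tau_j(\psi,\cdot)$ lie in these discs, by compactness of $[-L,L]$. This
proves (i). By Rouch\'e's theorem, the number $d$ of complex zeros in the discs
is constant near $\psi_0$. Their power sums are the contour integrals
\[
\frac1{2\pi i}\oint s^k\,\frac{\pa_s\tau_j(\psi,s)}{\tau_j(\psi,s)}\,ds,
\]
which are smooth in $\psi$. Hence the monic polynomial having these zeros is
$q_{b(\psi)}$ with $b$ smooth. It is real by symmetry.

Choose $\zeta\in\cD(\R)$ equal to $1$ near $[-L,L]$ and put
$\ell_\nu(\psi):=\zeta\rho_\nu(b(\psi))$ for $0\le\nu<d$. By the division
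theorem, $T_\psi g-g$ vanishes at each real root of $q_{b(\psi)}$, to at least
the multiplicity of that root. This gives (ii). At $\psi_0$ all $d$ roots are
real, so $T_{\psi_0}$ is Hermite interpolation at these roots. This gives
(iii). If $d=0$, then $T_\psi=0$ and there is nothing to prove.

For general $\Lambda$, the set $Z_\Lambda(\psi)$ is a product, and we take the
tensor product of the operators just constructed.
\end{proof}

\subsection{Linear systems}

\begin{theorem}\label{lin}
Let $P=\sum_{|\alpha|\le m}a_\alpha(x)D^\alpha$, where the $a_\alpha$ are
$l\times k$ matrices of smooth functions on $\R^n$. The following conditions
are equivalent.
\begin{enumerate}
\item[\rm(a)] $P:\cG^+(\R^n)^k\to\cG^+(\R^n)^l$ is surjective.
\item[\rm(b)] The range of this map contains all $l$-tuples of polynomials.
\item[\rm(c)] For every $z\in\R^n$, the map
$P:\R[[x-z]]^k\to\R[[x-z]]^l$ is surjective.
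\end{enumerate}
\end{theorem}

\begin{proof}
(a)$\Rightarrow$(b) is trivial.

(b)$\Rightarrow$(c). Fix $z$, $N\in\N$ and a tuple $f$ of polynomials. Let $R$
represent a solution of $Pu=f$. There is a test system $c$ near $z$ such that
$D^\beta(PR-\sigma f)$ vanishes on $Y(c)$ for all $|\beta|<N$. By Lemma
\ref{lapp}, $\overline Y(c)$ contains a point $(\vp,z)$. With
$\psi:=\vp(\cdot+z)$, the smooth function $R^C(\psi,\cdot)$ therefore solves
$Pu=f$ modulo $\mathfrak m^N$, where $\mathfrak m$ is the maximal ideal of
$\R[[x-z]]$.

It follows that for any tuple $f$ of formal series and any $N$, the classes $u$
modulo $\mathfrak m^{N+m}$ with $Pu\equiv f$ modulo $\mathfrak m^N$ form a
nonempty finite-dimensional affine space. These spaces form an inverse system
in which the images stabilize. Its limit is thus nonempty, and consists of
formal solutions.

(c)$\Rightarrow$(a). Let $V\in\cE(\R^n)^l$ and $\psi_0\in\cH$. Apply Lemma
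\ref{lint} with $\Lambda=\{1,\dots,n\}$. The map
$T_{\psi_0}P:C^\infty(\R^n)^k\to\Pi^l$ is onto. Indeed, given $g\in\Pi^l$,
condition (c) and Borel's theorem provide a smooth $u$ such that $Pu$ and $g$
have the same Taylor series on the finite set $Z(\psi_0)$, and then
$T_{\psi_0}Pu=T_{\psi_0}g=g$.

Choose a subspace $E\subset C^\infty(\R^n)^k$ which $T_{\psi_0}P$ maps
bijectively onto $\Pi^l$. The matrix of $T_\psi P|_E$ is smooth in $\psi$, so
it is invertible near $\psi_0$. There we define
\[
w(\psi,\cdot):=(T_\psi P|_E)^{-1}\,T_\psi V^C(\psi,\cdot).
\]
Then $T_\psi(Pw-V^C)=0$, so $Pw=V^C$ on $Z(\psi)$. Since $P$ is linear and acts
only on $x$, these local solutions can be patched by a partition of unity on
$\cH$. We obtain $w\in C^\infty(\cH\times\R^n)^k$ with $Pw=V^C$ on $Z(\psi)$
for every $\psi$. By Lemma \ref{lchirp}, $Pw^J-V$ is negligible.
\end{proof}

Condition (c) holds for every scalar operator, real or complex, which has a
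noncharacteristic direction at each point, since the Taylor coefficients of a
solution can then be determined recursively. In particular, Lewy's operator
\cite{Lewy}
\[
D_1+iD_2-2i(x_1+ix_2)D_3
\]
is surjective on the complexification of $\cG^+(\R^3)$, although it is not
locally solvable in distributions.

\subsection{Nonlinear Cauchy problems}

Write $x=(x_1,x')$. We say that $u$ has the same initial value as $u_0$ if
$u-u_0$ is divisible by $x_1$ in $\cG^+(\R^n)$.

\begin{remark}
This condition distinguishes distributional data. Let $g\in\cD'(\R^{n-1})$ and
suppose that $\iota(1\otimes g)-x_1R$ is negligible for some $R$. For $z_1=0$,
Lemma \ref{lapp} gives $\la1\otimes g,\theta_{z,r}+\beta\ra=0$ with
$|\beta|\le Cr$. So the regularizations of $g$ are $O(r)$ locally uniformly,
and $g=0$.
\end{remark}

\begin{theorem}\label{ck}
Let $\mathcal A$ be a finite set of multi-indices $\alpha$ with $\alpha_1=0$,
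and let $\Phi:\R^n\times(\R^k)^{\mathcal A}\times\R^l\to\R^k$ be any smooth
map. For all $u_0\in\cG^+(\R^n)^k$ and $v\in\cG^+(\R^n)^l$ there is
$u\in\cG^+(\R^n)^k$ such that
\[
D_1u=\Phi\big(x,(D^\alpha u)_{\alpha\in\mathcal A},v\big),\qquad
u-u_0\in x_1\,\cG^+(\R^n)^k.
\]
\end{theorem}

No analyticity, hyperbolicity or growth condition is imposed, and $u_0$ and $v$
may be arbitrary distributions. Systems of higher order in $x_1$ reduce to this
form in the usual way.

\begin{proof}
Fix representatives of $u_0$ and $v$, and define a smooth function on
$\cH\times\R^n\times(\R^k)^{\mathcal A}$ by
\[
F(\psi,x,\xi):=\Phi\big(x,(\pa^\alpha u_0^C+\xi_\alpha)_\alpha,v^C\big)
-\pa_1u_0^C.
\]
We shall find $w\in C^\infty(\cH\times\R^n)^k$, vanishing for $x_1=0$, such
that
\begin{equation}\label{goal}
\pa_1w=F\big(\psi,x,(\pa^\alpha w)_\alpha\big)
\qquad\text{whenever }x\in Z(\psi).
\end{equation}
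Then $w=x_1\tilde w$ with $\tilde w$ smooth, and the class of
$u_0+w^J=u_0+x_1\tilde w^J$ solves the problem by Lemma \ref{lchirp}.

{\it Step 1: the variables $x'$.} Apply Lemma \ref{lint} with
$\Lambda=\{2,\dots,n\}$ and patch the resulting operators by a partition of
unity on $\cH$. This yields
\[
T_\psi g=\sum_\nu\la\ell_\nu(\psi),g\ra\,x'^\nu,\qquad
T_\psi g=g\text{ on }Z_\Lambda(\psi),
\]
where the $\ell_\nu$ are smooth on $\cH$ and, locally on $\cH$, all but
finitely many of them vanish. (For $n=1$, $T_\psi$ is the identity of $\R$.)
Let $I(\psi):=\{\nu\mid\ell_\nu(\psi)\ne0\}$. For a finitely supported family
$y=(y_\nu)$ in $\R^k$, put $w_y(x'):=\sum_\nu y_\nu x'^\nu$ and
\[
G_\nu(\psi,t,y):=\big\la\ell_\nu(\psi),\,
F\big(\psi,(t,\cdot),(\pa^\alpha w_y)_\alpha\big)\big\ra.
\]

{\it Step 2: a cut-off in $x_1$.} Let $\psi_b\in\cH$. Choose a neighbourhood
$\cH_b$ of $\psi_b$, a finite set $I_b$ and a number $L_b$ such that
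$I(\psi)\subseteq I_b$ and $Z_{\{1\}}(\psi)\subset(-L_b,L_b)$ for
$\psi\in\cH_b$. By continuity and compactness we may shrink $\cH_b$ and find
$M_b\ge1$ such that
\[
|G_\nu(\psi,t,y)|\le M_b
\]
for all $\nu$, all $\psi\in\cH_b$, all $|t|\le L_b$ and all $y$ supported in
$I_b$ with $\max_\nu|y_\nu|\le1$. Since $Z_{\{1\}}(\psi_b)$ is finite, there is
a nonnegative $\chi_b\in\cD((-L_b,L_b))$, equal to $1$ near this set, with
$M_b\int\chi_b<1$. By Lemma \ref{lint}\,(i) we may shrink $\cH_b$ once more so
that $\chi_b=1$ on $Z_{\{1\}}(\psi)$ for all $\psi\in\cH_b$.

Let $(\omega_b)$ be a locally finite smooth partition of unity subordinate to
these neighbourhoods, and set
\[
\chi(\psi,t):=\sum_b\omega_b(\psi)\chi_b(t).
\]
Then $\chi(\psi,\cdot)=1$ on $Z_{\{1\}}(\psi)$.

{\it Step 3: an ordinary differential equation.} For fixed $\psi$ consider
\[
\dot y_\nu=\chi(\psi,t)\,G_\nu(\psi,t,y),\qquad y(0)=0.
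\]
The components with $\nu\notin I(\psi)$ remain zero, so this is a finite
system. As long as $\max_\nu|y_\nu|\le1$, we have
\[
|\dot y_\nu(t)|\le\sum_b\omega_b(\psi)M_b\chi_b(t),
\]
and the right-hand side has integral less than $1$ over $\R$. Hence the
solution exists for all $t\in\R$.

Locally on $\cH$, the sets $I(\psi)$ lie in a fixed finite set. Along a smooth
curve in $\cH$ we therefore have, locally, a finite system depending smoothly
on a real parameter. So $y_\nu(\psi,t)$ is smooth on $\cH\times\R$. The
function
\[
w(\psi,x):=\sum_\nu y_\nu(\psi,x_1)\,x'^\nu
\]
is smooth, vanishes for $x_1=0$, and satisfies
\[
\pa_1w=\chi(\psi,x_1)\,
T_\psi\big[F\big(\psi,(x_1,\cdot),(\pa^\alpha w)_\alpha\big)\big].
\]
On $Z(\psi)=Z_{\{1\}}(\psi)\times Z_\Lambda(\psi)$ the factor $\chi$ equals $1$
and $T_\psi$ does not change values. This is \eqref{goal}.
\end{proof}

The idea of satisfying an equation on a thin set which suffices in the quotient
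is due to Rosinger \cite{R2} and Todorov \cite{T1}. The reduction to an
ordinary differential equation in Step 3 resembles the use of regularized
derivatives in \cite{CHO}. In the present setting the modified operator is only
a device of the proof. The equation holds for the derivations $D_j$ which
extend the distributional derivatives, and the thin sets come from the relation
$\iota f=\sigma f$ itself.

\section{Concluding remarks}\label{concl}

The algebra $\cG^+$ is built from the same basic space, the same embedding and
the same derivatives as the invariant Colombeau algebras. Only the way of
passing to the quotient differs. Thus the growth condition is not needed for a
local and invariant multiplication of distributions, and the loss of positivity
is not forced by the product of smooth functions.

On the other hand, $\cG^+$ does not replace $\cG^d$ in problems where
integration or uniqueness matter. It has no faithful integral, and by Theorem
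\ref{nogo}\,(ii) this is unavoidable. The solutions of section \ref{pde} are
not unique even for $D_1u=1$ with initial value $0$. Besides $x_1$, a solution
is given by $w^J$ with $w=\int_0^{x_1}\chi(\psi,t)\,dt$ and $\chi$ as in Step
2, and this solution lies between $-1$ and $1$. Accordingly, we make no claim
that these solutions approximate classical ones. Nor does Theorem \ref{main}
settle the question in \cite{T2} on support preserving embeddings, which
concerns a different algebra.

We do not know whether an order preserving algebra as in Theorem \ref{main} can
have a well-posed Cauchy problem for ordinary differential equations. By
Theorem \ref{nogo}\,(ii), its elements could in any case not obey the mean
value theorem.

\end{document}
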